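\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\JCTB}{{\it J. Combin. Theory Ser. B}}

\begin{document}

\title{Nowhere-zero 3-flows of 6-edge-connected signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lov\'asz, Thomassen, Wu and Zhang proved in 2013 that every $6$-edge-connected graph admits a nowhere-zero $3$-flow and, for odd $k\ge3$, that every $(3k-3)$-edge-connected graph admits a modulo $k$-orientation. For signed graphs the best known bounds are $8$ and $6k-10$. We show that both theorems hold for signed graphs with no loss of edge connectivity. In particular, every flow-admissible $6$-edge-connected signed graph admits a nowhere-zero integer $3$-flow, and is in fact $\Z_3$-connected. For odd $k\ge5$, every essentially $k$-unbalanced $(2k+2)$-edge-connected signed graph admits a modulo $k$-orientation.
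\end{abstract}

\section{Introduction}

In 1972, Tutte conjectured that {\em every $4$-edge-connected graph admits a nowhere-zero $3$-flow}. Thomassen~\cite{Thomassen} obtained such flows in $8$-edge-connected graphs, and Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ} lowered the edge connectivity to $6$. More generally, they proved for each odd $k\ge3$ that $(3k-3)$-edge-connected graphs admit modulo $k$-orientations.

It has remained open whether these two results of \cite{LTWZ} extend to signed graphs. Zhu~\cite{Zhu} found modulo $k$-orientations in $(6k-7)$-edge-connected signed graphs, under the necessary assumption that they are essentially $k$-unbalanced. Wu, Ye, Zang and Zhang~\cite{WYZZ} found nowhere-zero $3$-flows in flow-admissible $8$-edge-connected signed graphs. Very recently Lu, Miao, Tian and Zhang~\cite{LMTZ} improved Zhu's bound to $6k-10$, which is again $8$ when $k=3$. Real-valued flows do not decide the question, because a circular $r$-flow of a signed graph need not yield a nowhere-zero integer $\lceil r\rceil$-flow~\cite{SS}. Our main result is the following theorem.

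\begin{theorem}\label{THM-3-flow}
Every flow-admissible $6$-edge-connected signed graph admits a nowhere-zero integer $3$-flow.
\end{theorem}

We do not know whether $6$ can be replaced by $5$. By a theorem of Kochol~\cite{Kochol}, doing so even for ordinary graphs would prove Tutte's conjecture.

We derive Theorem~\ref{THM-3-flow} from a stronger statement in which the boundary is prescribed. In the language of Li, Luo, Ma and Zhang~\cite{LLMZ}, it says that the signed graph is $\Z_3$-connected. Here $\epsilon(G)$ is the least number of negative edges in a signed graph equivalent to $G$.

\begin{theorem}\label{THM-Z3}
Let $G$ be a $6$-edge-connected signed graph with $\epsilon(G)\ge2$. Then $G$ has a $\beta$-orientation for every $\beta\colon V(G)\to\Z_3$.
\end{theorem}

For larger moduli we prove the next theorem.

\begin{theorem}\label{THM-k}
Let $k\ge5$ be odd, let $G$ be a $(2k+2)$-edge-connected signed graph, and let $\beta\colon V(G)\to\Z_k$. If $\epsilon(G)\ge k-1$, or if $\beta=0$ and $\epsilon(G)$ is even, then $G$ has a $\beta$-orientation.
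\end{theorem}

Part (1) of the following corollary answers the question above for every odd $k$. Part (2) was proved by Thomassen, Wu and Zhang~\cite{TWZ} for $k\ge5$ with edge connectivity $6k-7$.

\begin{corollary}\label{COR}
Let $k\ge3$ be odd and let $\lambda=\min\{3k-3,\,2k+2\}$.

(1) Every essentially $k$-unbalanced $\lambda$-edge-connected signed graph admits a modulo $k$-orientation.

(2) Let $G$ be a loopless $\lambda$-edge-connected graph that cannot be made bipartite by deleting fewer than $k-1$ edges. Then for every $f\colon V(G)\to\Z_k$, some spanning subgraph of $G$ has degree congruent to $f(v)$ modulo $k$ at each vertex $v$.
\end{corollary}

Our proof partly resembles the method of Li, Li, Luo, Zhang and Zhang~\cite{LLLZZ} for cubic signed graphs, which treats the signature as the source of a parity defect. Pieces that can be switched to be all-positive are contracted and later filled in as ordinary graphs, and unbalanced pieces are traded for negative loops. When the negative edges can be gathered in a small part of the graph, flow-admissibility is used to absorb the defect. We work with the sides of small edge cuts rather than the circuits of a $2$-factor.

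The two reductions we use, deleting an oriented edge and splitting a vertex, come from \cite{Thomassen,LTWZ}. Keeping track of $\epsilon(G)$ during the induction, and the way a few negative edges are handled, follow \cite{WYZZ,Zhu,LMTZ}. Those proofs work with a signature having the fewest negative edges, whose positive edges may form only half of a cut. Here the signature is instead chosen to match $\beta$, and negative edges are removed one at a time. The vertices of degree $4$ created in this way must be kept few, since a $4$-regular signed graph with an odd number of negative edges has no modulo $3$-orientation. For Theorem~\ref{THM-k} we adapt the lattice method of Alon, Buci\'c and Davies and of Jafari, as presented by Naserasr~\cite{Naserasr}, and remove the parity defect by a matching theorem.

Section~\ref{SEC:notation} fixes notation and Section~\ref{SEC:lemma} collects the lemmas. Theorems~\ref{THM-Z3} and \ref{THM-3-flow} are proved in Section~\ref{SEC:three}, and Theorem~\ref{THM-k} and Corollary~\ref{COR} in Section~\ref{SEC:k}.

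\section{Notation and Terminology}\label{SEC:notation}

All graphs are finite, with loops and parallel edges allowed. For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=d_G(X)=|\delta(X)|$. We write $d(v)$ for $d(\{v\})$, so {\em loops are not counted in $d(v)$}. The graph is {\em $\lambda$-edge-connected} if $d(X)\ge\lambda$ for each nonempty proper subset $X$ of $V(G)$. We use the standard inequalities
\begin{equation}\label{EQ:sub}
d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y),\qquad d(X-Y)+d(Y-X)\le d(X)+d(Y),
\end{equation}
and the fact that $d(X\cup Y)\equiv d(X)+d(Y)\pmod 2$ when $X$ and $Y$ are disjoint.

In a {\em signed graph} $G$, each edge $e$ has a sign $\sigma(e)\in\{1,-1\}$ and is called {\em positive} or {\em negative} accordingly. An {\em ordinary graph} has only positive edges. To {\em switch} at a vertex is to change the signs of the non-loop edges at that vertex, and signed graphs related by switchings are {\em equivalent}. We call $G$ {\em balanced} if $\epsilon(G)=0$. It is {\em essentially $k$-unbalanced} if in every equivalent signed graph the number of negative edges is even or at least $k$. For $X\subseteq V(G)$, let $n(X)$ be the number of negative edges of $G[X]$, loops included, and put
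\[
d^*(X)=d(X)+2n(X).
\]

Each edge consists of two half edges. An {\em orientation} $\tau$ gives each half edge the value $1$ (away from its vertex) or $-1$ (toward it), so that $\tau(h)\tau(h')=-\sigma(e)$ for the two halves $h,h'$ of every edge $e$. The {\em incidence matrix} of $\tau$ is the $V(G)\times E(G)$ matrix $B$ whose $(v,e)$-entry is the sum of $\tau(h)$ over the halves $h$ of $e$ at $v$. We write $\partial\tau=B\one$, so that $\partial\tau(v)$ is the outdegree of $v$ minus its indegree.

\begin{definition}
Let $G$ be a signed graph with an orientation $\tau$ and incidence matrix $B$.
\begin{itemize}
\item[(1)] A {\em nowhere-zero (integer) $k$-flow} is a vector $f\in\Z^{E(G)}$ with $Bf=0$ and $0<|f(e)|<k$ for all $e$. If $G$ has one for some $k$, then $G$ is {\em flow-admissible}.
\item[(2)] For $\beta\colon V(G)\to\Z_k$, we call $\tau$ a {\em $\beta$-orientation} if $\partial\tau\equiv\beta\pmod k$. When $\beta=0$, it is a {\em modulo $k$-orientation}.
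\end{itemize}
\end{definition}

Put $\beta(X)=\sum_{v\in X}\beta(v)$. Whenever we switch at $v$, we also negate $\beta(v)$ and reverse the half edges at $v$. This preserves $\beta$-orientations.

For nonempty $X\subseteq V(G)$, the signed graph $G/X$ is obtained by deleting the positive edges of $G[X]$ and identifying $X$ to one vertex, at which $\beta$ takes the value $\beta(X)$. The negative edges of $G[X]$ become negative loops, so there are $d^*(X)$ half edges at the new vertex.

Let $u$ be a vertex with no loop and with $d(u)=4$. To {\em split} $u$, we divide its edges into two pairs, delete $u$, and replace each pair $ua,ub$ by an edge $ab$ of sign $\sigma(ua)\sigma(ub)$.

We need one direction of Bouchet's characterization of flow-admissibility.

\begin{lemma}{\rm (Bouchet~\cite{Bouchet})}\label{LE:admissible}
A connected flow-admissible signed graph $G$ has $\epsilon(G)\ne1$.
\end{lemma}

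\section{Lemmas}\label{SEC:lemma}

The first lemma turns an orientation into an integer flow.

\begin{lemma}{\rm (Xu and Zhang~\cite{XZ})}\label{LE:XZ}
A $2$-edge-connected signed graph with a modulo $3$-orientation admits a nowhere-zero integer $3$-flow.
\end{lemma}

The elementary facts below are of the kind used in \cite{WYZZ,LMTZ}.

\begin{lemma}\label{LE:basic}
Let $G$ be a signed graph and let $\beta\colon V(G)\to\Z_3$.

(1) We have $\epsilon(G-e)\ge\epsilon(G)-1$ for each edge $e$, and $\epsilon(G/X)\ge\epsilon(G)$ for each nonempty $X\subseteq V(G)$.

(2) Let $G'$ arise by splitting a vertex $u$ with $\beta(u)=0$. Then $\epsilon(G')\ge\epsilon(G)-2$, and if $G'$ has a $\beta$-orientation, so does $G$.

(3) If distinct vertices $u,v$ are joined by two positive edges and $G/\{u,v\}$ has a $\beta$-orientation, so does $G$.

(4) If $G$ has one vertex and at least two negative loops, then $G$ has a $\beta$-orientation.
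\end{lemma}

\begin{proof}
(1) The first inequality is clear. Switching at the new vertex of $G/X$ corresponds to switching at all vertices of $X$, which leaves the deleted edges positive. This gives the second.

(2) Switch at vertices other than $u$ so that $G'$ has $\epsilon(G')$ negative edges. A negative new edge comes from a pair with exactly one negative edge. A positive new edge comes from a pair of equal signs, and after switching at $u$ if necessary, at most one such pair is negative. Hence $\epsilon(G)\le\epsilon(G')+2$. Given an orientation of $G'$, keep the directions of all half edges not at $u$. Each pair then has one half edge toward $u$ and one away from $u$.

(3) Orient the other deleted edges arbitrarily. The two given edges can contribute $-2$, $0$ or $2$ at $u$, so we can achieve $\beta(u)$. The total boundary of $\{u,v\}$ is already correct, so $\beta(v)$ is achieved too.

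(4) Two negative loops can contribute $-4$, $0$ or $4$, and these are all the residues modulo $3$.
\end{proof}

Call a pair $(d,b)\in\Z\times\Z_3$ {\em tame} if
\[
d\ge6,\qquad\text{or}\qquad d=5\text{ and }b\ne0,\qquad\text{or}\qquad d=4\text{ and }b=0.
\]
The next lemma is the extension theorem of \cite{LTWZ} for the modulus $3$, with its degree conditions written out case by case.

\begin{lemma}{\rm (Lov\'asz et al.~\cite{LTWZ})}\label{LE:LTWZ}
Let $H$ be a loopless ordinary graph with at least three vertices, let $r\in V(H)$, and let $\beta\colon V(H)\to\Z_3$ satisfy $\beta(V(H))=0$. Suppose that

(1) $d(r)\le5$, or $d(r)=6$ and $\beta(r)\ne0$, or $d(r)=7$ and $\beta(r)=0$;

(2) $(d(A),\beta(A))$ is tame for every nonempty proper subset $A$ of $V(H)-r$.

\noindent
Then every orientation of the edges at $r$ that achieves $\beta(r)$ extends to a $\beta$-orientation of $H$.
\end{lemma}

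We use it to fill in contracted sets.

\begin{lemma}\label{LE:extension}
Let $G$ be a signed graph, let $\beta\colon V(G)\to\Z_3$, and let $X\subseteq V(G)$ be nonempty with $d^*(X)\le6$. Suppose that

(1) $(d^*(A),\beta(A))$ is tame for every nonempty proper subset $A$ of $X$;

(2) if $d^*(X)=6$, then some vertex $u\in X$ is incident with an edge of $\delta(X)$ or a negative edge of $G[X]$, and lies in no proper subset $A$ of $X$ with $d^*(A)=4$.

\noindent
If $G/X$ has a $\beta$-orientation, so does $G$.
\end{lemma}

\begin{proof}
We may assume that $|X|\ge2$ and that $G$ has no positive loop. Fix a $\beta$-orientation of $G/X$. It orients all edges of $G$ except the positive edges of $G[X]$. Let $H$ be the ordinary graph on $X\cup\{r\}$ consisting of these positive edges and, for each already oriented half edge $h$ at a vertex $x\in X$, an edge $xr$ directed at $x$ as $h$ is. Put $\beta(r)=-\beta(X)$. Then $d_H(A)=d^*(A)$ for all $A\subseteq X$, and the edges at $r$ achieve $\beta(r)$. It suffices to extend their orientation to a $\beta$-orientation of $H$.

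Lemma~\ref{LE:LTWZ} does so unless $d_H(r)=6$ and $\beta(r)=0$. In that case take $u$ as in (2), and replace one edge $ur$ by two edges of the opposite direction. No boundary changes modulo $3$, and now $d_H(r)=7$. Every proper subset of $X$ containing $u$ had a cut of size at least $5$, and now has one of size at least $6$. So Lemma~\ref{LE:LTWZ} applies.
\end{proof}

The remaining lemmas are needed only in Section~\ref{SEC:k}. A {\em basis} of a real matrix is a set of columns forming a basis of its column space.

\begin{lemma}{\rm (Edmonds~\cite{Edmonds}, Zaslavsky~\cite{Zas})}\label{LE:bases}
Let $B$ be an incidence matrix of a signed graph $G$. For $F\subseteq E(G)$, let $b(F)$ be the number of balanced components of $(V(G),F)$. Then the columns in $F$ have rank $|V(G)|-b(F)$. Consequently, $B$ has $m$ disjoint bases if and only if
\[
|E(G)-F|\ge m\bigl(b(F)-b(E(G))\bigr)\qquad\text{for all }F\subseteq E(G).
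\]
\end{lemma}

For ordinary graphs the next lemma is due to Jafari, who built on work of Alon, Buci\'c and Davies; see \cite[Section 3]{Naserasr}. We follow the proof given there, with determinants in place of spanning trees.

\begin{lemma}\label{LE:lattice}
Let $B$ be an integer matrix with columns $b_e$ $(e\in E)$ that has $m$ disjoint bases. For every $a\in\R^E$ there is $y\in\R^E$ such that $By\in Ba+B\Z^E$ and $|y_e|\le\frac1{2m}$ for all $e\in E$.
\end{lemma}

\begin{proof}
If $B=0$, take $y=0$. Otherwise we may delete dependent rows and assume that $B$ has full row rank. Fix $\eta>0$. For $\theta\in\R_{\ge0}^E$, put
\[
c_e=\exp(-\theta_e),\qquad L=\sum_e c_eb_eb_e^{T},\qquad
\Phi(\theta)=\log\det L+\Bigl(\frac1m+\eta\Bigr)\sum_e\theta_e .
\]
The matrix $L$ is positive definite. One of the $m$ bases has $\theta$-weight at most $\frac1m\sum_e\theta_e$, and its determinant is a nonzero integer. The Cauchy--Binet formula therefore gives $\Phi(\theta)\ge\eta\sum_e\theta_e$, so $\Phi$ attains a minimum. Fix a minimizer. No partial derivative of $\Phi$ is negative there, that is,
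\[
c_e\,b_e^TL^{-1}b_e\le\frac1m+\eta\qquad\text{for all }e\in E.
\]
Choose $w$ in the closed discrete set $Ba+B\Z^E$ so as to minimize $w^TL^{-1}w$. Comparing $w$ with $w\pm b_e$ gives $2|b_e^TL^{-1}w|\le b_e^TL^{-1}b_e$. Hence $y_e=c_e\,b_e^TL^{-1}w$ satisfies $By=w$ and $|y_e|\le\frac12(\frac1m+\eta)$. Now let $\eta\to0$ and take a limit point of the vectors $y$.
\end{proof}

In an ordinary graph, a fractional orientation with integral boundary can always be rounded. In a signed graph, rounding may stop at disjoint unbalanced circuits carrying the value $\frac12$. These then have to be linked in pairs, like the odd components in \cite{LLLZZ}. The following theorem supplies the cut conditions under which this succeeds.

\begin{lemma}{\rm (Edmonds and Johnson~\cite{EJ}; see \cite[Chapter 36]{Schrijver})}\label{LE:EJ}
Let $B$ be an incidence matrix of a signed graph $G$ and let $b\in\Z^{V(G)}$. The convex hull of $\{g\in\{0,1\}^{E(G)}:Bg=b\}$ consists of the vectors $x\in[0,1]^{E(G)}$ such that $Bx=b$ and
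\[
\sum_{e\in F}(1-x_e)+\sum_{e\in\delta(X)-F}x_e\ge1
\]
whenever $X\subseteq V(G)$, $F\subseteq\delta(X)$, and $|F|+\sum_{v\in X}b_v$ is odd.
\end{lemma}

\begin{lemma}\label{LE:rounding}
Let $B$ be an incidence matrix of a $\lambda$-edge-connected signed graph $G$. If $x\in[\frac1\lambda,1-\frac1\lambda]^{E(G)}$ and $Bx\in B\Z^{E(G)}$, then $Bg=Bx$ for some $g\in\{0,1\}^{E(G)}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LE:EJ} with $b=Bx$. Every column of $B$ has an even sum, and hence so does $b$. Thus no inequality arises from $X=\emptyset$ or $X=V(G)$. For any other $X$, the left side has at least $\lambda$ terms, each at least $\frac1\lambda$. So the convex hull contains $x$ and is nonempty.
\end{proof}

\section{Proofs of Theorems~\ref{THM-Z3} and \ref{THM-3-flow}}\label{SEC:three}

We begin by restating Theorem~\ref{THM-Z3}.

\medskip\noindent
{\bf Theorem~\ref{THM-Z3}} {\it Let $G$ be a $6$-edge-connected signed graph with $\epsilon(G)\ge2$. Then $G$ has a $\beta$-orientation for every $\beta\colon V(G)\to\Z_3$.}

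\medskip
For the induction we have to allow some cuts of size $4$ and $5$.

\begin{definition}\label{DE:good}
Let $G$ be a signed graph and let $\beta\colon V(G)\to\Z_3$. The pair $(G,\beta)$ is {\em good} if there are a vertex $z$ and a set $S\subseteq V(G)-z$ with $|S|\le2$ such that
\begin{itemize}
\item[\rm (G1)] $\epsilon(G)\ge2$;
\item[\rm (G2)] each $v\in S$ has no loop and satisfies $d(v)=4$ and $\beta(v)=0$;
\item[\rm (G3)] if $X\subseteq V(G)-z$ is nonempty and $d(X)\le5$, then either $X=\{v\}$ with $v\in S$, or
\[
d(X)=5,\qquad |X\cap S|\le1,\qquad X-S=\{x\}\ \text{ with }\ \beta(x)\ne0.
\]
\end{itemize}
\end{definition}

Switching does not affect goodness. The pair in Theorem~\ref{THM-Z3} is good, with $S=\emptyset$ and any $z$. So Theorem~\ref{THM-Z3} is a special case of the next result.

\begin{theorem}\label{THM-good}
If $(G,\beta)$ is good, then $G$ has a $\beta$-orientation.
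\end{theorem}

\begin{proof}
Take a counterexample $(G,\beta)$ with as few edges as possible. Let $z$ and $S$ be as in Definition~\ref{DE:good}, and write $V=V(G)$. By (G2) and (G3), every nonempty $X\subseteq V-z$ has the following properties:
\begin{equation}\label{EQ:good}
(d(X),\beta(X))\text{ is tame, and }d(X)\ge6\text{ if }|X|\ge3.
\end{equation}
If $|S|=2$, then $d(S)\ge6$ by (G3). Hence $G[S]$ has at most one edge.

\begin{claim}\label{CL:epsilon}
$\epsilon(G)\ge4$.
\end{claim}

\begin{proof}
Otherwise $\epsilon(G)\in\{2,3\}$. Switch so that $G$ has exactly $\epsilon(G)$ negative edges.

\medskip\noindent
{\bf Case 1.} There is a nonempty $Z\subseteq V-z$ such that $d(Z)\le5$ and $G-Z$ has no negative edge.

Choose $Z$ maximal and put $X=V-Z$. Then $d^*(X)=d(Z)\le5$, and $d^*(A)=d(A)$ for all $A\subseteq X$. Let $A$ be a nonempty proper subset of $X$. If $z\notin A$, then $(d(A),\beta(A))$ is tame by \eqref{EQ:good}. If $z\in A$, then $V-A$ properly contains $Z$, so $d(A)\ge6$ by the choice of $Z$. By Lemma~\ref{LE:extension}, we reach a contradiction once we find a $\beta$-orientation of $G/X$.

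If $|Z|=1$, then $G/X$ has two vertices, joined by at least four edges. Otherwise (G3) gives $Z=\{x,v\}$ with $v\in S$, $x\notin S$ and $d(Z)=5$. The number of edges between $x$ and $X$ is then
\[
\tfrac12\bigl(d(x)+d(Z)-d(v)\bigr)\ge\tfrac12(5+5-4)=3,
\]
and identifying $x$ with the contracted vertex leaves two vertices joined by the four edges at $v$. Among three parallel edges, two have the same sign and can be made positive by switching. So in both cases the contractions of Lemma~\ref{LE:basic}(3) reduce $G/X$ to a single vertex. This vertex has at least two negative loops by Lemma~\ref{LE:basic}(1). Hence $G/X$ has a $\beta$-orientation by Lemma~\ref{LE:basic}(3) and (4).

\medskip\noindent
{\bf Case 2.} There is no such set $Z$.

We apply Lemma~\ref{LE:extension} with $X=V$. Here $d^*(V)=2\epsilon(G)\le6$, and $G/V$ has a $\beta$-orientation by Lemma~\ref{LE:basic}(4). Let $A$ be a nonempty proper subset of $V$. Applying \eqref{EQ:good} to $A$ or $V-A$ gives $d(A)\ge4$, so $d^*(A)\ge6$ if $n(A)\ge1$. If $n(A)=0$ and $z\in A$, then $d(A)\ge6$ by the assumption of this case. If $n(A)=0$ and $z\notin A$, then \eqref{EQ:good} applies. Thus $(d^*(A),\beta(A))$ is always tame, and $d^*(A)=4$ only when $A$ is a single vertex of $S$. Since $G[S]$ has at most one edge, some negative edge has an end $u\notin S$. Both hypotheses of Lemma~\ref{LE:extension} hold, a contradiction.
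\end{proof}

\begin{claim}\label{CL:split}
$S=\emptyset$.
\end{claim}

\begin{proof}
Suppose that $u\in S$, and let $ua_1,\dots,ua_4$ be its edges. Let $G'$ arise by splitting $u$ according to one of the three pairings. By Claim~\ref{CL:epsilon} and Lemma~\ref{LE:basic}(2), we have $\epsilon(G')\ge2$, and $G'$ has no $\beta$-orientation. Since $G[S]$ has at most one edge, (G2) holds in $G'$ for the set $S-u$. By the minimality of $G$, some nonempty $X\subseteq V-\{u,z\}$ violates (G3) in $G'$, with $S-u$ in place of $S$.

As $X$ satisfies (G3) in $G$, we have $d_{G'}(X)\ne d_G(X)$, so $X$ contains both ends of a new edge. If at least three edges join $u$ to $X$, then $d_{G'}(X)=d_G(X\cup\{u\})$, and (G3) for $X\cup\{u\}$ in $G$ gives (G3) for $X$ in $G'$. Therefore

\medskip
(a) the edges from $u$ to $X$ are exactly the two edges of one pair;

(b) $d_G(X)\le7$, and if $d_G(X)=7$, then $X-S$ is not a single vertex $x$ with $\beta(x)\ne0$.

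\medskip\noindent
Choose such sets $X_1,X_2,X_3$, one for each pairing. The vertices $a_1,\dots,a_4$ are distinct, since (a) is impossible for a pairing that separates two parallel edges.

We now compare the three cuts, as in the usual proofs of Lov\'asz's splitting theorem. For $q\in\{0,1\}^3$, let the {\em class} $V_q$ consist of the vertices of $G-u$ that lie in $X_i$ exactly when $q_i=1$. Divide $\{0,1\}^3$ into two halves according to the parity of $q_1+q_2+q_3$. Distinct vectors in the same half differ in two coordinates. Counting each edge on both sides, we get for either half $Q$
\begin{equation}\label{EQ:cube}
\sum_{q\in Q}d_{G-u}(V_q)\le\sum_{i=1}^3d_{G-u}(X_i)=\sum_{i=1}^3\bigl(d_G(X_i)-2\bigr)\le15.
\end{equation}
By (a), any two of $a_1,\dots,a_4$ are separated by exactly two of the sets $X_i$. So the classes $A_1,\dots,A_4$ containing $a_1,\dots,a_4$ are the four classes of one half, and \eqref{EQ:cube} gives
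\[
d_G(A_1)+\cdots+d_G(A_4)\le19.
\]

The class $V_{000}$ contains $z$, and its complement in $V$ has at least four vertices. Hence $d_G(V_{000})\ge6$ by \eqref{EQ:good}. By (G3), every other nonempty class has a cut of size at least $5$ in $G$, unless it is $\{w\}$ with $S=\{u,w\}$. It follows that, after relabeling, $A_1=\{w\}$ and $d_G(A_j)=5$ for $j=2,3,4$, and that $d_G(X_i)=7$ for each $i$. In particular no $A_j$ is $V_{000}$, so the classes of the other half are $V_{000},V_{110},V_{101},V_{011}$. By (G3), each of $A_2,A_3,A_4$ is a single vertex at which $\beta$ is nonzero.

Each $X_i$ contains exactly two of $A_1,\dots,A_4$, and it is not equal to their union. Indeed, if $A_1$ is one of the two, equality would contradict (b), and otherwise it would make $d_G(X_i)$ even. So each $X_i$ meets $V_{110}\cup V_{101}\cup V_{011}$, and at least two of these three classes are nonempty. No edge joins $u$ to a class of this half. For this half the left side of \eqref{EQ:cube} is therefore at least $6+5+5=16$, a contradiction.
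\end{proof}

By Claim~\ref{CL:split}, condition (G3) now reads as follows for nonempty $X\subseteq V-z$:
\begin{equation}\label{EQ:noS}
d(X)\ge6,\quad\text{unless }X=\{x\}\text{ with }d(x)=5\text{ and }\beta(x)\ne0.
\end{equation}
Together with Lemma~\ref{LE:basic}(1), this shows that $(G/X,\beta)$ is good for every $X\subseteq V$ with $|X|\ge2$. If $z\in X$, the new vertex plays the role of $z$.

\begin{claim}\label{CL:simple}
$G$ has no loop, and parallel edges of $G$ have opposite signs.
\end{claim}

\begin{proof}
Suppose that $e$ is a loop at $x$. Orient $e$, delete it, and subtract its contribution from $\beta(x)$. If $\beta(x)\ne0$, we can choose the orientation so that the new value is nonzero too. No cut changes and $\epsilon(G-e)\ge3$, so the resulting pair is good. It has the required orientation by minimality, and adding $e$ gives a $\beta$-orientation of $G$, a contradiction.

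If two edges between $u$ and $v$ have the same sign, switch to make them positive. Then $G/\{u,v\}$ has a $\beta$-orientation by minimality, and Lemma~\ref{LE:basic}(3) gives a contradiction.
\end{proof}

We now choose the signature. Switching at $x$ negates $\beta(x)$, so we may assume for each $x\in V-z$ that
\begin{equation}\label{EQ:normal}
\beta(x)=1\ \text{ if }d(x)=5,\qquad\text{and}\qquad\beta(x)\ne1\ \text{ if }d(x)=6.
\end{equation}
Call $X\subseteq V-z$ {\em tight} if $d(X)=6$. A tight set is a {\em twin} if it has two vertices, and is {\em large} if it has at least three. By \eqref{EQ:noS} and Claim~\ref{CL:simple}, both vertices of a twin have degree $5$, and they are joined by exactly two edges, one positive and one negative.

\begin{claim}\label{CL:edge}
Some negative edge lies in $\delta(X)$ for no large set $X$.
\end{claim}

\begin{proof}
If there is no large set, any negative edge will do. Otherwise let $Y$ be a minimal large set. Then $G[Y]$ has an edge, so $G/Y$ has a $\beta$-orientation by minimality. If $G[Y]$ had no negative edge, then \eqref{EQ:noS} and Lemma~\ref{LE:extension} would give a $\beta$-orientation of $G$. So $G[Y]$ has a negative edge.

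We select a negative edge $e$ of $G[Y]$ as follows. If $Y$ can be partitioned into two tight sets, then neither of them is large, and so one of them is a twin $P$. In this case let $e$ be the negative edge of $G[P]$. Otherwise choose $e$ arbitrarily.

Suppose that $e\in\delta(X)$ for a large set $X$. Put $A=X\cap Y$, $C=Y-X$ and $D=X-Y$. Each of $A$ and $C$ contains an end of $e$, and $D\ne\emptyset$ by the minimality of $Y$. Since $d(X\cup Y)\ge6$, the inequalities \eqref{EQ:sub} give
\[
d(A)\le6\qquad\text{and}\qquad d(C)+d(D)\le12.
\]
Moreover $d(A)$, $d(C)$ and $d(D)$ have the same parity. If $d(A)=5$, then $|A|=1$ and so $|C|,|D|\ge2$. This forces $d(C),d(D)\ge7$, which is impossible. Hence $d(A)=d(C)=d(D)=6$.

Thus $Y$ is partitioned into the tight sets $A$ and $C$, each with at most two vertices. By our selection, $e$ lies in a twin $P$ such that $Y-P$ is tight. The ends of $e$ have degree $5$, so neither $A$ nor $C$ is a single vertex. Therefore $|Y|=4$, and $A$, $C$, $P$, $Y-P$ are four distinct twins. But then $G[Y]$ has at least eight edges and $d(Y)\le4\cdot5-2\cdot8=4$, a contradiction.
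\end{proof}

\noindent
{\bf The final step.} Let $e$ be an edge given by Claim~\ref{CL:edge}, and direct both halves of $e$ away from their vertices. Let $G'=G-e$, and obtain $\beta'$ from $\beta$ by subtracting $1$ at each end of $e$. Let $S'$ be the set of ends $u\ne z$ of $e$ with $d_G(u)=5$. We check that $(G',\beta')$ is good, with the vertex $z$ and the set $S'$.

Condition (G1) holds since $\epsilon(G')\ge3$, and (G2) holds by \eqref{EQ:normal} and Claim~\ref{CL:simple}. For (G3), let $X\subseteq V-z$ be nonempty with $d_{G'}(X)\le5$. If $e\notin\delta_G(X)$, then \eqref{EQ:noS} gives $X=\{x\}$, where $x$ is not an end of $e$, $d_{G'}(x)=5$ and $\beta'(x)\ne0$. So assume that $X$ contains exactly one end $u$ of $e$. Then $d_G(X)\le6$ and $X$ is not large, which leaves three possibilities.
\begin{itemize}
\item $X=\{u\}$ and $d_G(u)=5$. Then $u\in S'$.
\item $X=\{u\}$ and $d_G(u)=6$. Then $d_{G'}(u)=5$, $u\notin S'$, and $\beta'(u)\ne0$ by \eqref{EQ:normal}.
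\item $X$ is a twin $\{u,x\}$. Then $d_{G'}(X)=5$, $X-S'=\{x\}$ and $\beta'(x)=1$.
\end{itemize}
So (G3) holds. By minimality $G'$ has a $\beta'$-orientation. Together with $e$ it forms a $\beta$-orientation of $G$, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM-3-flow}]
Let $G$ be flow-admissible and $6$-edge-connected. By Lemma~\ref{LE:admissible}, $\epsilon(G)\ne1$. If $\epsilon(G)=0$, then $G$ is equivalent to an ordinary graph and has a modulo $3$-orientation by \cite{LTWZ}. If $\epsilon(G)\ge2$, it has one by Theorem~\ref{THM-Z3}. Now apply Lemma~\ref{LE:XZ}.
\end{proof}

\section{Proofs of Theorem~\ref{THM-k} and Corollary~\ref{COR}}\label{SEC:k}

We restate Theorem~\ref{THM-k}.

\medskip\noindent
{\bf Theorem~\ref{THM-k}} {\it Let $k\ge5$ be odd, let $G$ be a $(2k+2)$-edge-connected signed graph, and let $\beta\colon V(G)\to\Z_k$. If $\epsilon(G)\ge k-1$, or if $\beta=0$ and $\epsilon(G)$ is even, then $G$ has a $\beta$-orientation.}

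\begin{proof}
We may assume that $G$ has no positive loop and has exactly $\epsilon=\epsilon(G)$ negative edges. Write $V=V(G)$. We first choose a spanning subgraph $H$ and a mapping $\gamma\colon V\to\Z_k$ such that every $\gamma$-orientation of $H$ extends to a $\beta$-orientation of $G$, and such that the incidence matrix $B$ of a fixed orientation of $H$ satisfies

\medskip
(a) $B$ has $k+1$ disjoint bases;

(b) $B(\one-2g_0)\equiv\gamma\pmod k$ for some $g_0\in\Z^{E(H)}$.

\medskip\noindent
{\bf Case 1.} $\epsilon\ge k+1$.

Let $H=G$ and $\gamma=\beta$. Let $F\subseteq E(G)$. If $(V,F)$ has $c\ge2$ components, then $|E(G)-F|\ge(k+1)c$ by the edge connectivity. If $(V,F)$ is connected and balanced, then $|E(G)-F|\ge\epsilon\ge k+1$. So (a) follows from Lemma~\ref{LE:bases}.

Each vertex $v$ lies on a closed walk with an odd number of negative edges. Adding the columns of $B$ along this walk with suitable signs gives twice the unit vector at $v$. Since $k$ is odd, the columns of $B$ generate $\Z_k^V$, and (b) follows.

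\medskip\noindent
{\bf Case 2.} $\epsilon\le k$.

Direct $s$ of the negative edges away from both ends, and the others toward both ends. Their total contribution to the boundary is $2(2s-\epsilon)$. Under either hypothesis of the theorem, we can choose $s\in\{0,\dots,\epsilon\}$ so that this is congruent to $\beta(V)$. Let $H$ consist of the positive edges, and obtain $\gamma$ by subtracting from $\beta$ the boundary of the negative edges. Then $\gamma(V)=0$.

If $F\subseteq E(H)$ and $(V,F)$ has $c\ge2$ components, then
\[
|E(H)-F|\ge(k+1)c-k>(k+1)(c-1).
\]
Hence $H$ is connected, and (a) follows from Lemma~\ref{LE:bases}. As $H$ is a connected ordinary graph, the columns of $B$ generate the vectors of $\Z_k^V$ with sum zero. This gives (b).

\medskip\noindent
{\bf The final step.} Apply Lemma~\ref{LE:lattice} with $m=k+1$ and $a=\frac1k(g_0-\frac12\one)$, and put $x=\frac12\one+ky$ for the resulting vector $y$. Then, for some $j\in\Z^{E(H)}$,
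\[
Bx=B(g_0+kj)\qquad\text{and}\qquad\frac1{2k+2}\le x_e\le1-\frac1{2k+2}\quad\text{for all }e\in E(H).
\]
There is $g\in\{0,1\}^{E(H)}$ with $Bg=Bx$. In Case 1 this follows from Lemma~\ref{LE:rounding}, and in Case 2 from the total unimodularity of $B$. Reverse the edges $e$ with $g_e=1$. The new orientation of $H$ has boundary
\[
B(\one-2g)\equiv B(\one-2g_0)\equiv\gamma\pmod k,
\]
as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
We have $\lambda=6$ for $k=3$, and $\lambda=2k+2$ for $k\ge5$.

(1) If $G$ is essentially $k$-unbalanced, then $\epsilon(G)$ is even or at least $k$. For $k\ge5$, apply Theorem~\ref{THM-k} with $\beta=0$. For $k=3$, apply Theorem~\ref{THM-Z3} if $\epsilon(G)\ge2$, and the theorem of \cite{LTWZ} if $\epsilon(G)=0$.

(2) Make every edge of $G$ negative. Then $\epsilon(G)$ is the least number of edges whose deletion leaves a bipartite graph, so $\epsilon(G)\ge k-1$. By Theorem~\ref{THM-Z3} or Theorem~\ref{THM-k}, $G$ has a $\beta$-orientation $\tau$ for $\beta(v)=2f(v)-d_G(v)$. Let $H$ be the spanning subgraph formed by the edges directed away from both ends. Then $\partial\tau(v)=2d_H(v)-d_G(v)$. Since $k$ is odd, $d_H(v)\equiv f(v)\pmod k$ for every vertex $v$.
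\end{proof}

\end{document}
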